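# Which Topological Geons Can Be Fermions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowker and Sorkin described three rules for weighting four-manifolds in the sum over histories. The rules give topological geons a spin-statistics correlation, but it was left open whether any spinorial geon survives them. We show that none does, although abelian spinorial primes exist. We then ask only that the weights be positive and satisfy clustering. Every geon then has finitely many species, and each is para-Bose or para-Fermi of finite order according as it is tensorial or spinorial. A prime has a spinorial species for some such weight if and only if it is aspherical or is a spherical space whose fundamental group has a non-cyclic Sylow 2-subgroup. We also determine exactly which primes can be ordinary fermions. All hyperbolic primes can, and no spherical space can.

## I. Introduction

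Can a piece of spatial topology be a fermion for the same reason that an electron is? In canonical quantum gravity a topological geon can have half-odd-integral spin [1] and Fermi statistics [2], but the two properties are chosen independently [3]. Topology change was expected to tie them together. This was proved for non-chiral geons that carry abelian representations and are created in pairs [4].

To reach all geons, Dowker and Sorkin [5] considered three rules, due to Sorkin [2], for the topological weights in the sum over histories (SOH). The rules give the correlation but admit only abelian representations of the mapping class group (MCG). No prime was known whose $2\pi$ rotation survives in such a representation (see also [6]), so it was unclear whether the theorem covered any fermion.

In section II we show that such primes exist, and that the rules eliminate all spinorial and fermionic geons nevertheless. In section III we replace the rules by positivity and clustering, and prove a spin-statistics theorem for all geons, chiral or not and abelian or not. Sections IV and V contain the main results, which classify the fermionic primes. In the table, "can be" means for some positive, clustering weight.

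| Prime | $2\pi$ rotation non-trivial in the MCG | Can be spinorial and para-Fermi | Can be an ordinary fermion |
|---|---|---|---|
| Lens space | no | no | no |
| Other spherical, cyclic Sylow 2-subgroup | yes | no | no |
| Spherical, non-cyclic Sylow 2-subgroup | yes | yes | no |
| Aspherical, Seifert fibred | yes | yes | criterion of Theorem 3 |
| Not Seifert fibred (e.g. hyperbolic) | yes | yes | yes |

Several ingredients are borrowed. Section III combines the belt trick [7,5] with the positivity argument of Doplicher, Haag and Roberts [8], in the setting of manifold pairings [9]. McNamara and Wang [10] have recently used this kind of argument to reconstruct a unitary field theory from a reflection positive partition function.

Reutter [11] identified emergent fermions in four-dimensional topological field theories with a non-trivial Gluck twist, and showed that semisimple theories see only stable diffeomorphism classes. Reutter and Schommer-Pries [12] showed that finite gauge theories detect these classes when the fundamental group is finite. We use their theories and adapt their inversion method. The list of primes in Theorem 2 is the one Hendriks [13] found for a different question, namely when the rotation is not homotopic to the identity (see also [14,15]). The stable classification for aspherical three-manifold groups is in [16]. As far as we know, the two classifications of fermionic geons are new.

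Manifolds are smooth, compact, connected and oriented unless we say otherwise. As in [5], the handle $S^2\times S^1$ is not counted as a prime, and we study only the topological weights, leaving aside the integral over metrics.

## II. How the geon lost its spin

### A. Primes and their diffeomorphisms

By geometrization, a prime $P$ with fundamental group $\Pi$ is either aspherical or a spherical space $S^3/\Pi$. For a closed three-manifold $M$, let $M^\circ$ be $M$ with an open ball removed. Let $H(M)$ be the MCG of $M^\circ$ relative to its boundary, and $R\in H(M)$ the $2\pi$ rotation. We have $R^2=1$.

Let ${\rm Fr}(M)$ be the oriented frame bundle, and let $\zeta\in\pi_1{\rm Fr}(M)$ be the loop that turns a frame through $2\pi$. A spin structure is a homomorphism $\pi_1{\rm Fr}(M)\to\mathbb Z_2$ that is non-trivial on $\zeta$. Choosing one gives $\pi_1{\rm Fr}(P)\cong\Pi\times\langle\zeta\rangle$.

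Carrying the removed ball round a loop of frames produces a diffeomorphism of $M^\circ$. This gives the exact sequence

$$\pi_1{\rm Diff}^+(M)\to\pi_1{\rm Fr}(M)\to H(M)\to\pi_0{\rm Diff}^+(M),\tag{1}$$

in which $\zeta\mapsto R$.

### B. Abelian spinorial primes

**Proposition 1.** *There are primes for which $R$ is represented by $-1$ in a one-dimensional representation of $H(P)$.*

*Proof.* There are closed hyperbolic three-manifolds with trivial isometry group [17]. For a closed hyperbolic $P$, the inclusion ${\rm Isom}(P)\subset{\rm Diff}(P)$ is a homotopy equivalence [18]. For these examples (1) therefore gives $H(P)\cong\Pi\times\langle R\rangle$. Project onto the second factor. ∎

This confirms a suggestion made in [4].

### C. What the three rules allow

Manifolds of equal weight are called congruent. The rules of [2,5] are these.

1. Diffeomorphic manifolds are congruent.
2. If replacing one compact region by another preserves the weight in one environment, it does so in every environment.
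3. The double of a history is congruent to the product on its initial boundary, or to $S^4$ if there is no initial boundary.

**Proposition 2.** *Under these rules, two regions with the same boundary and the same signature are congruent in every environment. Hence every large diffeomorphism acts trivially, and all geons are tensorial bosons.*

*Proof.* The double of $S^1\times D^3$ is $S^1\times S^3$. By rule 3 it is congruent to $S^4=(S^1\times D^3)\cup(D^2\times S^2)$. By rule 2, surgery on any framed circle therefore preserves congruence.

The signature is additive and classifies oriented bordism in dimension four, so the two regions are bordant relative to their boundary. Take a connected bordism with handles of index 1 to 4 only, attached in order. A 2-handle performs a surgery on a circle. A 1-handle adds a summand $S^1\times S^3$, which such a surgery removes. The 3- and 4-handles do the same when read from the other end. So the regions are congruent.

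Finally, the mapping cylinder of a diffeomorphism has the same boundary and signature as the product. ∎

This is an elementary counterpart of the absence of fermions in invertible oriented field theories [11].

## III. Spacetime approach with positive weights

### A. Two rules

Let $w$ be a complex-valued diffeomorphism invariant of closed four-manifolds. For a closed three-manifold $\Sigma$, let $V(\Sigma)$ be the vector space with basis the four-manifolds with boundary $\Sigma$, up to diffeomorphism fixing $\Sigma$. These are the truncated histories. Sewing two together gives a sesquilinear form,

$$\langle X,Y\rangle=w(\overline X\cup_\Sigma Y).$$

We call $w$ *admissible* if it obeys the following rules.

- **Positivity.** The form is positive semi-definite for every $\Sigma$.
- **Clustering.** $w(S^4)=1$ and $w(N\#N')=w(N)w(N')$.

The phases $e^{i\theta\,{\rm sign}(N)}$ allowed by the old rules are admissible. Let $\mathcal H(\Sigma)$ be $V(\Sigma)$ modulo its null vectors. By the Cauchy–Schwarz inequality, a null combination of regions has weight zero in every environment. This takes the place of rule 2.

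The same inequality, applied to $S^1\times D^3$ and $D^2\times S^2$, gives $1\le w(S^1\times S^3)\,w(S^2\times S^2)$. Hence

$$w(S^2\times S^2)>0.\tag{2}$$

### B. Processes and species

A *process* on a closed three-manifold $K$ is a four-manifold whose boundary is identified with $\partial(K^\circ\times I)\cong\overline K\#K$. It is a history of a bounded region of $\mathbb R^3\#K$. Stacking and time reversal make the span of the processes a $*$-algebra, with unit $K^\circ\times I$. Mapping cylinders represent $H(K)$ by unitary elements. The rotation $R$ is central, because its twist can be moved along the side $S^2\times I$ of any process.

To form the *closure* of a process, glue its top to its bottom and fill the remaining boundary with $S^2\times D^2$. Let $\tau$ be the weight of the closure. Then

$$\tau(ab)=\tau(ba),\qquad\tau(a^*b)=\langle a,b\rangle .$$

The null vectors thus form a two-sided ideal. We call the quotient $\mathcal A(K)$. As a vector space it is $\mathcal H(\overline K\#K)$, and it acts on every $\mathcal H(M\#K)$ by gluing along $K^\circ$. It is non-zero by (2), since every closed oriented three-manifold embeds in a connected sum of copies of $S^2\times S^2$.

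A *species* of the geon $P$ is a minimal projection $p\in\mathcal A(P)$. Since $R$ is central, $Rp=\epsilon p$ with $\epsilon=\pm1$. The species is tensorial if $\epsilon=1$ and spinorial if $\epsilon=-1$.

For $K=\#^nP$, regard $K^\circ$ as $D^3$ with $n$ small balls replaced by copies of $P^\circ$. Running processes side by side gives a homomorphism $\mathcal A(P)^{\otimes n}\to\mathcal A(K)$. Moving the balls without turning them gives the exchanges $u_\sigma$, $\sigma\in S_n$, which permute the tensor factors.

Let $e_\lambda$ be the central projection of $\mathbb CS_n$ belonging to a Young diagram $\lambda$. We say that $\lambda$ *occurs* for $p$ if $e_\lambda p^{\otimes n}\neq0$, that is, if $n$ geons of species $p$ can have that permutation symmetry in some environment.

### C. The spin-statistics correlation

**Lemma 1.** *For $a\in\mathcal A(P)$,*

$$\tau(u_\sigma a^{\otimes n})=\prod_{\text{cycles of }\sigma}\tau(R^{k-1}a^k),\tag{3}$$

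*where $k$ is the length of the cycle.*

*Proof.* Expand $a$ in processes. Each closure is obtained from $S^4=(D^3\times S^1)\cup(S^2\times D^2)$ by replacing neighbourhoods of framed circles, one circle for each cycle. In four dimensions the circles can be isotoped to round circles in disjoint balls. The closure is therefore a connected sum with one summand per cycle.

A circle has two normal framings, distinguished by the spin structure they induce on it. The core of $D^3\times S^1$, with the constant framing, inherits the bounding structure. A strand that closes after $k$ turns inherits the pull-back of this structure by a $k$-fold covering, which bounds exactly when $k$ is odd. Changing the framing inserts $R$. So the summand is the closure of $R^{k-1}$ times the product of the processes along the cycle, and clustering gives (3). ∎

**Theorem 1.** *Let $w$ be admissible and $P$ any prime. Then $\mathcal A(P)$ is a finite-dimensional C\*-algebra. For each non-zero projection $p$ with $Rp=\epsilon p$, the number $d=\tau(p)$ is a positive integer, and:*

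- *if $\epsilon=1$, the diagrams that occur are exactly those with at most $d$ rows (para-Bose statistics of order $d$);*
- *if $\epsilon=-1$, they are exactly those with at most $d$ columns (para-Fermi statistics of order $d$).*

*Proof.* Let $c(\sigma)$ be the number of cycles of $\sigma$. By (3), $\tau(u_\sigma p^{\otimes n})=\epsilon^{n-c(\sigma)}d^{c(\sigma)}$. The character $\chi^\lambda$, of degree $f_\lambda$, satisfies [19]

$$\sum_\sigma\chi^\lambda(\sigma)x^{c(\sigma)}=f_\lambda\prod_{(i,j)\in\lambda}(x+j-i).$$

Since $e_\lambda p^{\otimes n}$ is a projection, it follows that

$$\|e_\lambda p^{\otimes n}\|^2=\frac{f_\lambda^2}{n!}\prod_{(i,j)\in\lambda}\bigl(d+\epsilon(j-i)\bigr).\tag{4}$$

Take $\lambda$ to be one column if $\epsilon=1$ and one row if $\epsilon=-1$. Then $d(d-1)\cdots(d-n+1)\geq0$ for all $n$. As $d=\|p\|^2>0$, it is a positive integer. Equation (4) now shows which diagrams occur.

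For finite dimensionality, work in the summand with unit $p=(1+\epsilon R)/2$, assumed non-zero, and let $a$ be a self-adjoint element of it. With the same $\lambda$, (3) shows that $\tau(e_\lambda a^{\otimes n})$ is the $n$th elementary symmetric function associated with the power sums $\tau(a^k)$. It vanishes for $n>d$. Hence there are numbers $x_1,\dots,x_d$ with $\tau(a^k)=\sum x_i^k$ for all $k\ge0$.

For $f(t)=\prod(t-x_i)$ this gives $\tau(f(a)^*f(a))=0$, so $f(a)=0$. Every self-adjoint element is therefore a finite combination of its spectral projections. Non-zero projections have trace at least 1, so the unit is a sum of at most $d$ minimal projections $p_i$. Then $p_i\mathcal Ap_i=\mathbb Cp_i$, and each $p_i\mathcal Ap_j$ has dimension at most one. ∎

When $d=1$, the exchange acts on $p\otimes p$ as $\epsilon$, exactly as the rotation of one geon does. This is the correlation of [5]. We call a species with $d=1$ and $\epsilon=-1$ an *ordinary fermion*.

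## IV. Which primes can be spinorial

**Theorem 2.** *A prime $P$ has a spinorial species for some admissible weight if and only if it is aspherical, or is spherical and the Sylow 2-subgroups of $\Pi$ are not cyclic.*

### A. A family of weights

Let $\Gamma$ be a finite group and put $\widetilde\Gamma=\Gamma\times\langle z\rangle$, where $z$ has order 2. A *structure* on a based manifold of dimension at least three is a homomorphism $\varphi:\pi_1{\rm Fr}\to\widetilde\Gamma$ with $\varphi(\zeta)=z$. Equivalently, it is a spin structure together with a homomorphism $\rho:\pi_1\to\Gamma$.

A closed structured four-manifold has a bordism class $[N,\varphi]$ in $\Omega=\Omega_4^{\rm Spin}(B\Gamma)$. For a unitary character $\chi$ of $\Omega$, set

$$w(N)=\sum_\varphi\chi[N,\varphi].\tag{5}$$

Up to normalization, this is the partition function of a fermionic Dijkgraaf–Witten theory summed over spin structures [20,12].

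The weight (5) is admissible. Clustering follows from van Kampen's theorem and the additivity of bordism classes. For positivity, a structure on $\overline X\cup_\Sigma Y$ is a pair of structures on $X$ and $Y$ that agree on $\Sigma$. For each structure $\varphi$ on $\Sigma$ that bounds, fix a structured filling $X_\varphi$. Let $v_X(\varphi)$ be the sum of $\chi[\overline{X_\varphi}\cup X]$ over the extensions of $\varphi$ to $X$. Since

$$[\overline X\cup Y]=[\overline{X_\varphi}\cup Y]-[\overline{X_\varphi}\cup X],$$

we have $\langle X,Y\rangle=\sum_\varphi\overline{v_X(\varphi)}\,v_Y(\varphi)$.

Let $N_P$ and $N'_P$ be the closures of $1$ and $R$. They result from $S^1\times P$ by surgery on $S^1\times\{{\rm pt}\}$ with the two framings. Both have fundamental group $\Pi$ and Euler characteristic 2, and on each the structures correspond bijectively to those on $P$.

Every structure on $N_P=\partial(P^\circ\times D^2)$ bounds. The trace of the surgery shows that $[N'_P,\varphi]=\eta[P,\varphi]$, where $\eta[P,\varphi]$ denotes the product of $(P,\varphi)$ with the non-bounding spin circle. This class has order at most 2. Therefore

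$$\tau\Bigl(\frac{1-R}2\Bigr)=\#\{\varphi:\ \chi(\eta[P,\varphi])=-1\}.\tag{6}$$

So a spinorial species exists for a suitable $\chi$ whenever some $\eta[P,\varphi]$ is non-zero.

### B. Primes that acquire spin

Cohomology in this subsection has $\mathbb Z_2$ coefficients.

**Lemma 2.** *Suppose that $x\in H^3(\Gamma)$ satisfies $Sq^2x=0$ and $\langle\rho^*x,[P]\rangle=1$. Then $\eta[P,\varphi]\ne0$ for every structure $\varphi$ with underlying homomorphism $\rho$.*

*Proof.* Suppose that $S^1\times P$, with the non-bounding circle, bounds a structured five-manifold. Attach $D^2\times P$ to obtain a closed oriented manifold $Y$ with a map $f:Y\to B\Gamma$. The spin structure fails to extend exactly across $\{0\}\times P$, so $w_2(Y)$ is Poincaré dual to this submanifold. Wu's formula gives

$$0=\langle Sq^2f^*x,[Y]\rangle=\langle w_2\,f^*x,[Y]\rangle=\langle\rho^*x,[P]\rangle=1,$$

a contradiction. ∎

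Let $P$ be aspherical. Three-manifold groups are good in Serre's sense [21, §5.2]. In particular $H^*(\Pi)$ is the direct limit of $H^*(\Gamma)$ over the finite quotients $\Gamma$ of $\Pi$. So the generator of $H^3(\Pi)=H^3(P)$ comes from a class $x$ on some finite quotient. Since $H^5(\Pi)=0$, the class $Sq^2x$ vanishes on a larger finite quotient. Lemma 2 applies to that quotient.

Now let $P$ be spherical with a non-cyclic Sylow 2-subgroup $Q$, and take $\Gamma=\Pi$. The space $B\Pi$ is built from $P$ by attaching one 4-cell, by a map of even degree $|\Pi|$, and cells of higher dimension. Hence $H^3(\Pi)\cong H^3(P)$. Let $x$ be the generator.

The group $Q$ acts freely on $S^3$, so it is generalized quaternion. For such a group, the subring of $H^*(Q)$ generated by $H^1(Q)$ contains $H^3(Q)$ and is zero above degree three [22]. This subring is closed under Steenrod squares, so $Sq^2x$ restricts to zero on $Q$. Restriction to a Sylow subgroup is injective, so $Sq^2x=0$. Lemma 2 applies again, and the "if" half of Theorem 2 follows.

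### C. Primes that do not

Let $P$ be spherical with a cyclic, possibly trivial, Sylow 2-subgroup $C$. Give $P$ a structure $\varphi$ with $\Gamma=\Pi$ and $\rho={\rm id}$.

The cover $L=S^3/C$ is a lens space or $S^3$, so its rotation is isotopic to the identity [15]. Thus $N'_L\cong N_L$, and $\eta[L,\varphi']=0$ for every structure $\varphi'$ on $L$.

The transfer $\Omega_4^{\rm Spin}(B\Pi)\to\Omega_4^{\rm Spin}(BC)$ sends $\eta[P,\varphi]$ to one of these classes. Its composite with the map induced by $C\subset\Pi$ comes from a stable self-map of $B\Pi_+$ that multiplies homology by the odd number $[\Pi:C]$. That map is a 2-local equivalence, so the transfer is injective on 2-torsion. Hence $\eta[P,\varphi]=0$, and both $N_P$ and $N'_P$ represent zero in $\Omega_4^{\rm Spin}(B\Pi)$.

We now use Kreck's theorem [23]. Let two closed spin four-manifolds have fundamental group $\Pi$, equal Euler characteristics, and the same class in $\Omega_4^{\rm Spin}(B\Pi)$ under their classifying maps. Then they become diffeomorphic after adding equal numbers of summands $S^2\times S^2$.

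By clustering and (2), $w(N_P)=w(N'_P)$ for every admissible $w$. Therefore

$$\|1-R\|^2=2\bigl(w(N_P)-w(N'_P)\bigr)=0,$$

and all species are tensorial. This completes the proof of Theorem 2. ∎

For example, the quotient of $S^3$ by the binary dihedral group of order 12 has spinorial sectors in the canonical theory [15]. None of them survives topology change with an admissible weight.

## V. Which primes can be ordinary fermions

A smooth circle action on $P$ carries a frame round a loop in ${\rm Fr}(P)$, which we call its *framed orbit*. Let $\mathcal O\subset H_1({\rm Fr}(P))$ be the subgroup generated by the framed orbits of all circle actions.

**Theorem 3.** *A prime $P$ has a species that is an ordinary fermion, for some admissible weight, if and only if $P$ is aspherical and $\zeta\notin\mathcal O$.*

A prime that is not Seifert fibred is aspherical and has no non-trivial circle action, so it always qualifies.

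### A. The obstruction

We adapt the spectator argument by which the abelian restriction is derived in [5].

Let $p$ be an ordinary fermion and put $M=\overline P$. By (1), $\pi_1{\rm Fr}(M)$ acts on $\mathcal H(M\#P)$ by sliding the summand $P$ through $M$. The slides $s_\gamma$ are the identity on $P^\circ$, so they commute with $p$. They therefore preserve the range of $p$, which is non-zero because it contains $p$ itself. On this range $s_\zeta=-1$, while $s_\gamma=1$ for a framed orbit $\gamma$ by the exactness of (1). To conclude that $\zeta\notin\mathcal O$, it suffices to show that the slides commute there.

Create a spectator pair in a small ball that the slides avoid, by taking the boundary connected sum with $p\in\mathcal H(\overline P\#P)$. This defines a map

$$\iota:\mathcal H(M\#P)\to\mathcal H(M\#P\#P\#\overline P).$$

It is an isometry, by clustering and $\tau(p)=1$. It sends the range of $p$ into the range of $p\otimes p$, acting on the two copies of $P$. It also intertwines $s_\gamma$ with the slide $s^{(1)}_\gamma$ of the first copy.

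Slides $s^{(1)}_\gamma$ and $s^{(2)}_\delta$ of different copies commute, since in three dimensions their tracks can be made disjoint. The exchange conjugates $s^{(1)}_\gamma$ into $s^{(2)}_\gamma$. On the range of $p\otimes p$ the exchange equals $-1$, so $s^{(1)}_\gamma=s^{(2)}_\gamma$ there. Hence the $s^{(1)}_\gamma$ commute with one another on that range, and so do the $s_\gamma$ on the range of $p$. Reversing one frame vector identifies ${\rm Fr}(M)$ with ${\rm Fr}(P)$, and we obtain $\zeta\notin\mathcal O$.

It remains to exclude spherical spaces. By Theorem 2 we may assume that $\Pi$ contains the quaternion group $Q_8$. We may take $\Pi\subset U(2)$ [24], and then $Q_8\subset SU(2)$. The scalars $e^{it}$, $0\le t\le\pi$, define circle actions on $S^3/Q_8$ and on $P$.

Identify $S^3$ with $SU(2)$, so that $Q_8$ acts on the left and the scalars on the right. A left-invariant frame field gives $\pi_1{\rm Fr}(S^3/Q_8)=Q_8\times\langle\zeta\rangle$. The orbit represents $-1\in Q_8$, a commutator. Along it the frame turns, by the adjoint action, through $2\pi$. So the framed orbit is homologous to $\zeta$. Projecting to $P$ gives $\zeta\in\mathcal O$. This proves necessity.

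### B. The algebra of the weights (5)

Base all processes on their side $S^2\times I$. A structured process $(W,\varphi)$ then has an initial and a final structure on $P$. Up to bordism relative to the boundary, these processes form a groupoid whose objects are the structures on $P$. Closure identifies each automorphism group with $\Omega$.

In the groupoid algebra, identify $\beta\in\Omega$ with the scalar $\chi(\beta)$, and call the result $\mathcal B$. It is a finite direct sum of matrix algebras. Let $t$ be its usual trace. The formula

$$j(W)=\sum_\varphi[W,\varphi]$$

defines a $*$-homomorphism with $t\circ j=\tau$, and so embeds $\mathcal A(P)$ in $\mathcal B$. By section IV A, $j(R)=\sum_\varphi\chi(\eta[P,\varphi])\,1_\varphi$.

Let $\Theta$ be the group of automorphisms $\alpha$ of $\widetilde\Gamma$ that fix $z$ and satisfy $\chi[N,\alpha\varphi]=\chi[N,\varphi]$ for all closed $(N,\varphi)$. It acts on $\mathcal B$.

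**Lemma 3.** *Every $\Theta$-invariant element of $\mathcal B$ lies in the image of $j$.*

*Proof.* It is enough to treat $\sum_{\alpha\in\Theta}[W,\alpha\varphi]$.

For any $k\in\pi_1{\rm Fr}(W)$, surgery on a suitably framed circle imposes the relation $k=1$. The structures on the new process are the old ones that kill $k$, and each is bordant to the corresponding old one. By adding summands $S^1\times S^3$ and performing such surgeries, we may make $\varphi$ an isomorphism without changing any $[W,\alpha\varphi]$.

The structures on $W$ are now the $\alpha\varphi$, where $\alpha$ is an endomorphism fixing $z$. Further surgeries restrict the sum $j(W)$ to those $\alpha$ that kill any chosen set of elements. By inclusion–exclusion over the non-identity elements, the image of $j$ contains $\sum_\alpha[W,\alpha\varphi]$, summed over all automorphisms fixing $z$.

Write $\Omega=\mathbb Z\oplus\Omega_0$, where $\Omega_0$ is the finite group of classes of signature zero. The first summand is generated by the $K3$ surface, which every $\alpha$ fixes. Apply the last result to the connected sum of $(W,\varphi)$ with a representative of $\beta\in\Omega_0$. This puts $\sum_\alpha\chi(\alpha\beta)[W,\alpha\varphi]$ in the image. Multiply by $\overline{\chi(\beta)}$ and average over $\beta$. By orthogonality of characters, only the terms with $\alpha\in\Theta$ remain. ∎

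We also need gauge transformations. Filling the side of a structured process with $D^3\times I$ gives a structured bordism from $P$ to $P$. This is a bijection on bordism classes with given ends, because both sets are empty or both are torsors over $\Omega$.

For $g\in\widetilde\Gamma$, let $g_\varphi\in\mathcal B$ correspond to the cylinder $P\times I$ with its upper end re-identified by $g$. It runs from $\varphi$ to $g\varphi g^{-1}$. These elements compose according to the group law, and $\alpha(g_\varphi)=(\alpha g)_{\alpha\varphi}$.

On the centralizer of $\varphi$, the function $\kappa(g)=t(g_\varphi)$ is thus a character. It is the value of $\chi$ on $S^1\times P$ with holonomy $g$ round the circle, measured from the bounding spin structure. In particular,

$$\kappa(z)=\chi(\eta[P,\varphi]),\qquad\kappa(\varphi(\gamma))=1\ \text{ for every framed orbit }\gamma.\tag{7}$$

For the second equation, the diffeomorphism $(\theta,x)\mapsto(\theta,\theta\cdot x)$ of $S^1\times P$ pulls back the structure with trivial holonomy, which bounds, to the one with holonomy $\varphi(\gamma)$.

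### C. Two facts about finite groups

**Lemma 4.** *Let $P$ be aspherical. The centre of the profinite completion $\widehat\Pi$ lies in the closure of the subgroup generated by the orbits of circle actions.*

*Proof.* Let $c$ be central. If $P$ is not Seifert fibred, then $\widehat\Pi$ has no non-trivial procyclic normal subgroup [25, Theorem B], so $c=1$.

If $P$ is flat, its holonomy group acts faithfully on the translation lattice. So $c$ lies in the completed lattice and is fixed by the holonomy. It is then a limit of invariant lattice translations, each of which generates a circle action.

Otherwise $P$ is Seifert fibred, with regular fibre $h$. The base orbifold is hyperbolic, or is Euclidean and the Euler number is non-zero [24].

In the hyperbolic case, the orbifold group has a cofinal family of finite-index normal subgroups that are groups of closed orientable surfaces of genus at least two. Each finite quotient acts faithfully on the first homology of its surface, whereas $c$ acts trivially. So $c$ is trivial in every such quotient.

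In the Euclidean case, $c$ acts trivially on the translation lattice of the base. It therefore lies in the completion of a Heisenberg subgroup, whose centre is the closure of $\langle h\rangle$.

In both cases $c$ lies in the closure of $\langle h\rangle$. If $h$ is central, it is the orbit of a circle action. If not, some element inverts $h$, so $c^2=1$. Then $c=1$, because goodness makes $\widehat\Pi$ of finite cohomological dimension and hence torsion-free. ∎

The second fact is a theorem of Pettet [26]. For every finite group $G$ and prime $\ell$, there is a semidirect product $U\rtimes G$, with $U$ a characteristic finite $\ell$-subgroup, all of whose automorphisms induce inner automorphisms of the quotient $G$.

### D. Construction of the fermion

Let $P$ be aspherical with $\zeta\notin\mathcal O$, and fix a spin structure on it.

*Step 1: the group and the character.* Choose a finite-order character $\psi$ of $H_1({\rm Fr}(P))/\mathcal O$ with $\psi(\zeta)=-1$. By section IV B there are a finite quotient $G_0$ of $\Pi$ and a character $\chi_0$ of $\Omega_4^{\rm Spin}(BG_0)$ equal to $-1$ on $\eta[P]$. Enlarging $G_0$ and pulling back $\chi_0$, we may assume that $\psi$ factors through $G_0\times\langle z\rangle$.

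There is a larger finite quotient $G_1$ whose centre maps into the subgroup of $G_0$ generated by orbits. Otherwise the offending central elements would form an inverse system of non-empty finite sets, and a point of its limit would contradict Lemma 4.

Let $P_0$ be the Poincaré sphere and $\Lambda$ its fundamental group, which is perfect and has Sylow 2-subgroup $Q_8$. By section IV B there is a character $\chi_\Lambda$ of $\Omega_4^{\rm Spin}(B\Lambda)$ equal to $-1$ on $\eta[P_0]$.

Put $G=G_1\times\Lambda$. Let $\Gamma=U\rtimes G$ be Pettet's group for a prime $\ell$ not dividing $|G|$, so that $\ell$ is odd. Let $\chi$ be the product of the pull-backs of $\chi_0$ and $\chi_\Lambda$, and pull $\psi$ back to $\widetilde\Gamma$. Let $\varphi_0$ be the structure on $P$ given by its spin structure and $\Pi\to G_1\subset\Gamma$, and let $O$ be its conjugacy class.

*Step 2: $\Theta$ preserves $O$ and $\psi$.* An automorphism fixing $z$ consists of some $\alpha_0\in{\rm Aut}(\Gamma)$ and some $a\in{\rm Hom}(\Gamma,\mathbb Z_2)$. The latter shifts the spin structure by $a\circ\rho$. Since $\alpha_0$ is inner on the quotient $G$, it preserves $\chi$ and $\psi$.

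Suppose $a\neq0$. It vanishes on $U$ and on $\Lambda$, so $a(g)\ne0$ for some $g\in G_1$. Give $S^1\times P_0$ holonomy $g$ round the circle and the tautological $\Lambda$-bundle on $P_0$. The shift interchanges the two spin structures on the circle. The factor $\chi_0$ equals 1 for both, because the $G_0$-bundle comes from $S^1$ and $P_0$ is a spin boundary. The factor $\chi_\Lambda$ changes sign. Hence $a=0$ for every element of $\Theta$.

By the Schur–Zassenhaus theorem, $\alpha_0(G)$ is conjugate to $G$. After composing with that conjugation, $\alpha_0$ acts on $G$ as it does on the quotient, by an inner automorphism. So $\alpha_0$ preserves $O$.

*Step 3: $\kappa=\psi$ on the centralizer of $\varphi_0$.* Let $g$ lie in the centralizer. The factor $\chi_\Lambda$ contributes 1 to $\kappa(g)$, because the $\Lambda$-bundle on $S^1\times P$ comes from $S^1$ and $P$ is a spin boundary. So $\kappa(g)$ depends only on the image of $g$ in $G_0\times\langle z\rangle$.

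The image of $g$ in $G_1$ is central. Its image in $G_0\times\langle z\rangle$ is therefore a product of powers of $z$ and of framed orbits. By (7), applied to $G_0$ and $\chi_0$, the characters $\kappa$ and $\psi$ are both $-1$ on $z$ and both $1$ on framed orbits. Hence they agree on $g$.

*Step 4: the projection.* Define

$$p=\frac1{|\widetilde\Gamma|}\sum_{\varphi\in O}\ \sum_{g\in\widetilde\Gamma}\overline{\psi(g)}\,g_\varphi .$$

This is a projection in $\mathcal B$. It is $\Theta$-invariant by Step 2, so it belongs to $\mathcal A(P)$ by Lemma 3. Since $\chi(\eta[P,\varphi])=-1$ for $\varphi\in O$, we have $Rp=-p$. Only the terms in which $g$ centralizes $\varphi$ contribute to the trace, so Step 3 gives

$$\tau(p)=\frac{|O|\cdot|\text{centralizer of }\varphi_0|}{|\widetilde\Gamma|}=1 .$$

Thus $p$ is an ordinary fermion, and Theorem 3 is proved. ∎

Both outcomes occur among aspherical Seifert primes. For $T^3$ the construction uses only the translations, and a constant frame field supplies a character $\psi$ trivial on their framed orbits. So $T^3$ can be an ordinary fermion.

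The Brieskorn sphere $\Sigma(2,3,7)$ cannot. On its fibre of order two, half of the framed orbit followed by a rotation through $\pi$ is a loop $e$, and the framed orbit is homologous to $2e+\zeta$. Since $H_1({\rm Fr})=\mathbb Z_2$, this equals $\zeta$.

## VI. Outlook

One reason given in [5] for seeking a geon spin-statistics theorem was the hope that the fermions of nature might be made of topology. At the level of topological weights, the correlation is compatible with that hope. It also restricts the candidates sharply. Spherical spaces such as $S^3/Q_8$ and the Poincaré sphere can be spinorial only with parastatistics of order at least two, whereas any hyperbolic prime can be an ordinary fermion.

The weights that achieve this cannot be pure phases. The manifolds $N_P$ and $N'_P$ differ by a Gluck twist, which becomes trivial after adding a summand $\mathbb{CP}^2$ [11]. Clustering therefore forces $w(\mathbb{CP}^2)=0$ as soon as one geon is spinorial. Which admissible weight, if any, a more fundamental theory selects is a question we have not addressed.
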